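\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{sublemma}{Lemma}[theorem]
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\dashv$\par\bigskip}
\newcommand{\proclaim}[2]{\par\medskip\noindent{\bf #1} {\sl #2}\par\medskip}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ORD}{\mathrm{ORD}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\MPR}{\mathrm{MP}(\R)}

\title{Two short proofs for the maximality principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\footnotesize\noindent
{\bf Abstract.} Hamkins proved that the Maximality Principle
$\Diamond\Box\varphi\to\Box\varphi$ is consistent if $\ZFC$ is, and that
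with real parameters it is equiconsistent both with an inaccessible $\delta$
satisfying $V_\delta\prec V$ and with the scheme ``$\ORD$ is Mahlo.''
I give simpler proofs of both theorems. The first takes one paragraph and
constructs no forcing notion: any maximal consistent set of sentences
$\Box\psi$ proves the principle. The second replaces bookkeeping and
reflection by counting. If counterexamples never run out, then one can remove
a new one at every ordinal stage, and at a regular closure point this is
impossible.
\end{quotation}

\section{The Maximality Principle}

Some statements of set theory behave like buttons: forcing can push them, and
no later forcing can release them. The Maximality Principle says that
{\it there is no button left to push}. It is due to Stavi and
V\"a\"an\"anen \cite{SV} and independently to Hamkins \cite{H}, who built on
an idea of Chalons and whose formulation I follow.

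Write $\Box\varphi$ when every poset forces $\varphi$, and $\Diamond\varphi$
when some poset does. Since a poset may be restricted to a condition,
$\Diamond\varphi$ is equivalent to $\neg\Box\neg\varphi$. For each
particular $\varphi$ these are formulas of set theory, with any parameters
represented by their check names. There are two schemes to consider.

\proclaim{Maximality Principle ($\MP$).}{$\Diamond\Box\varphi\to\Box\varphi$,
for each sentence $\varphi$.}

\proclaim{Boldface Maximality Principle ($\MPR$).}{$\forall x\subseteq\omega\,
\bigl(\Diamond\Box\varphi(x)\to\Box\varphi(x)\bigr)$, for each formula
$\varphi(x)$.}

\noindent I shall use two basic properties of $\Box$.
\begin{itemize}
\item[(A)] If $\ZFC$ proves $\psi_1\wedge\dots\wedge\psi_k\to\sigma$, where
$k\geq0$, then it proves $\Box\psi_1\wedge\dots\wedge\Box\psi_k\to\Box\sigma$.
\item[(B)] $\ZFC$ proves $\Box\psi\to\psi$ and $\Box\psi\to\Box\Box\psi$.
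\end{itemize}
Property (A) holds because every poset forces each axiom of $\ZFC$, and
forcing respects deduction. Property (B), in which parameters are allowed,
holds because trivial forcing and two-step iterations are forcing.

Hamkins gives two proofs that $\MP$ is consistent. The first uses product
forcing to show that the forceably necessary sentences of a model form a
consistent theory, and again to show that this theory is invariant under
forcing. The second runs an $\omega$-iteration over a model of
$V_\delta\prec V$. The simplest proof I know in the literature is that of
Gappo and Lietz \cite[Theorem 3.1]{GL}. For each finite fragment of $\MP$
they build a finite iteration, deciding at each step whether to force, and
then verify the fragment in the final model. The proof in Section 2 builds no
product, iteration or generic extension. It applies (A) and (B) once each.

For $\MPR$, Hamkins first obtains a model with an inaccessible $\delta$ such
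that $V_\delta\prec V$. He then lists all formulas and names by a bookkeeping
function and iterates, lifting the elementarity to the intermediate
extensions in order to find small posets that push the buttons. Related
constructions appear in \cite{As,IT}. The bookkeeping can be traded for the
absorption properties of the L\'evy collapse (compare \cite{F}), but
reflection is then still used to find small posets. The proof in Section 3
uses no bookkeeping, reflection theorem, lifted elementarity or absorption.
It pushes buttons in any order, with posets of any size.

\section{Consistency of the Maximality Principle $\MP$}

Let me call a sentence of the form $\Box\psi$ a {\it necessity}. The idea is
to assume as many necessities as one consistently can.\footnote{The closest
precedent is the use of maximal $\Sigma_1$ theories by Hamkins \cite{HA}, and
of maximal $\Sigma_2$ theories by Hamkins and Woodin
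\cite[Theorem 11]{HW}, to obtain maximality principles for extensions of
models of arithmetic and for top-extensions of models of set theory. The
modal reasoning is classical as well; compare Matsumoto's theorem \cite{M}
that $S5$ proves $\varphi$ exactly when $S4$ proves $\Diamond\Box\varphi$. The
point here is that these ideas suffice for the forcing principle.}

\begin{theorem}[Hamkins]\label{light}
The consistency of $\ZFC$ implies that of $\ZFC+\MP$.
\end{theorem}

\begin{proof}
Let $S$ be a maximal set of necessities consistent with $\ZFC$. I claim that
$\ZFC+S$ proves every instance $\Diamond\Box\varphi\to\Box\varphi$. This is
clear if $\Box\varphi\in S$. Otherwise, by maximality, $\ZFC$ proves
$$\Box\psi_1\wedge\dots\wedge\Box\psi_k\to\neg\Box\varphi$$
for some $\Box\psi_1,\dots,\Box\psi_k\in S$. By (A), it also proves
$$\Box\Box\psi_1\wedge\dots\wedge\Box\Box\psi_k\to\Box\neg\Box\varphi.$$
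So by (B), $\ZFC+S$ proves $\Box\neg\Box\varphi$, which is the negation of
$\Diamond\Box\varphi$.
\end{proof}

Every model of the principle is accounted for by this argument.

\begin{corollary}
A model of $\ZFC$ satisfies $\MP$ if and only if the necessities true in it
form a maximal set of necessities consistent with $\ZFC$.
\end{corollary}

\begin{proof}
Sufficiency was just shown. Conversely, if $\Box\varphi$ fails in a model of
$\MP$, then the necessity $\Box\neg\Box\varphi$ holds there, and by (B) it is
inconsistent with $\Box\varphi$.
\end{proof}

\section{Consistency of the Maximality Principle $\MPR$}

The scheme $V_\delta\prec V$, in a language with a constant for $\delta$, says
of each formula that $V_\delta$ and $V$ agree about it at all parameters from
$V_\delta$. The scheme ``$\ORD$ is Mahlo'' says that each closed unbounded
class of ordinals, definable with parameters, has a regular cardinal as a
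member.

\begin{theorem}[Hamkins]\label{bold}
If any one of these theories is consistent, then all three are.
\begin{enumerate}
\item $\ZFC+\MPR$.
\item $\ZFC+V_\delta\prec V+{}$``$\delta$ is inaccessible.''
\item $\ZFC+{}$``$\ORD$ is Mahlo.''
\end{enumerate}
\end{theorem}

Three lemmas will take us around the cycle. The first two are essentially
Hamkins's arguments, which I include to make the proof complete. The
simplification is in the third, which replaces both his forcing construction
and his passage from theory 3 to theory 2.

\begin{sublemma}
Under theory 1, theory 2 holds in $L$ with $\delta=\omega_1^V$.
\end{sublemma}

\begin{proof}
Suppose that $a\in L_\delta$ and $L\models\exists y\,\psi(y,a)$. As $a$ is
hereditarily countable, the assertion
\begin{center}
``for some countable $\beta$ there is $y\in L_\beta$ with
$L\models\psi(y,a)$''
\end{center}
can be expressed using a real that codes $a$. Forcing changes neither $L$ nor
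the decoding of $a$, and countable ordinals stay countable. So collapsing a
large enough ordinal makes the assertion necessary, and by $\MPR$ it is true.
The Tarski--Vaught test now gives $L_\delta\prec L$, one formula at a time.

For $\alpha<\delta$, both $(V_\alpha)^L$ and $(2^{|\alpha|})^L$ are definable
in $L$ from $\alpha$, and so they belong to $L_\delta$. Hence
$L_\delta=(V_\delta)^L$, and $\delta$, which is regular and uncountable in
$L$, is inaccessible there.
\end{proof}

\begin{sublemma}
Theory 2 proves each axiom of theory 3.
\end{sublemma}

\begin{proof}
Suppose that a given formula defines, from some parameter $a$, a club class
$C$ with no regular member. By elementarity we may take $a\in V_\delta$. For
$\alpha<\delta$, the next element of $C$ after $\alpha$ is definable from $a$
and $\alpha$, and so is below $\delta$. Thus $\delta\in C$, although $\delta$
is regular.
\end{proof}

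For the last lemma I need the usual facts about finite support iterations
(see \cite[Chapter VIII]{K}). A condition in $\P_\alpha$ is a finite partial
function on $\alpha$, whose value at $\xi$ comes from a fixed full set of
$\P_\xi$-names for elements of $\dot\Q_\xi$. The posets $\P_\alpha$ therefore
increase with $\alpha$, with unions at limits. If $G\subseteq\P_\beta$ is
generic and $\alpha\leq\beta$, then $G_\alpha=G\cap\P_\alpha$ is generic and
$V[G]$ is a forcing extension of $V[G_\alpha]$. When $\alpha<\beta$, the model
$V[G_{\alpha+1}]$ extends $V[G_\alpha]$ by $\Q_\alpha$.

A {\it nice name} is a sequence $\langle A_n\mid n<\omega\rangle$ of
antichains, naming the real $\{n\mid A_n\cap G\neq\emptyset\}$. Every name for
a real is equivalent to a nice one. Say that the name {\it lives on}
$\P_\alpha$ if every $A_n$ is contained in $\P_\alpha$. We have the following
familiar form of the chain condition.
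\begin{itemize}
\item[(C)] If $\delta>\omega$ is regular and $|\P_\alpha|<\delta$ for all
$\alpha<\delta$, then every nice $\P_\delta$-name lives on some $\P_\alpha$
with $\alpha<\delta$.
\end{itemize}
Indeed, given $\delta$ many conditions in $\P_\delta$, thin them out so that
their domains form a $\Delta$-system. The root is contained in some
$\alpha<\delta$, and $|\P_\alpha|<\delta$, so two of the conditions agree on
the root, and their union extends both. Thus antichains have size less than
$\delta$, and by regularity any countably many of them fit inside one
$\P_\alpha$.

\begin{sublemma}\label{count}
The consistency of theory 3 implies that of theory 1.
\end{sublemma}

\begin{proof}
Suppose that theory 1 is inconsistent, so that $\ZFC$ refutes the conjunction
of the instances of $\MPR$ for some $\varphi_0,\dots,\varphi_n$. These all
follow from the instance for the single formula $\varphi(z)$ saying ``$z$
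codes a pair $\langle i,x\rangle$ with $i\leq n$ and $\varphi_i(x)$.'' Hence
$\ZFC$ proves, and every poset forces, that there is a real $x$ with
$$\Diamond\Box\varphi(x)\wedge\neg\Box\varphi(x).\eqno(*)$$
I shall derive a contradiction in theory 3. We may assume $V=L$, since a
definable club of $L$ is a definable club of $V$, and regular cardinals remain
regular in $L$.

Define a finite support iteration along the ordinals as follows. At stage
$\alpha$, take the $L$-least nice $\P_\alpha$-name $\dot x_\alpha$ forced to
satisfy $(*)$, and the $L$-least $\P_\alpha$-name $\dot\Q_\alpha$ for a poset
forcing $\Box\varphi(\dot x_\alpha)$. Both exist by the mixing lemma. Since
only the one formula $\varphi$ is involved, this is an ordinary definable
recursion.\footnote{Iterating least counterexamples in place of a guessing
device is an idea of Apter \cite{Ap}, who used it to eliminate Laver
functions from arguments with supercompact cardinals. Here minimality serves
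only to make the choice definable.}

No button is pushed twice. For if $\alpha<\beta$, then
$\Box\varphi(\dot x_\alpha)$ is forced by $\P_{\alpha+1}$, and hence by
$\P_\beta$ in view of (B), whereas $\P_\beta$ forces
$\neg\Box\varphi(\dot x_\beta)$. So the names $\dot x_\beta$ are all distinct.

The nice names living on $\P_\alpha$ form a set. By distinctness and
Replacement, we may therefore let $f(\alpha)$ be the least ordinal above
$|\P_\alpha|$ and above every $\beta$ for which $\dot x_\beta$ lives on
$\P_\alpha$. The ordinals above $\omega$ that are closed under $f$ form a
definable club, so one of them is a regular cardinal $\delta$. By (C), the name
$\dot x_\delta$ lives on $\P_\alpha$ for some $\alpha<\delta$. But then
$\delta<f(\alpha)<\delta$.
\end{proof}

The three lemmas together establish Theorem \ref{bold}. Hamkins's longer
argument also identifies a particular forcing, the L\'evy collapse, that
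produces $\MPR$ over any model of theory 2. The counting argument does not
give this extra information, and the equiconsistency does not require it.

\section{Modified Maximality Principles}

For a definable class $\Gamma$ of posets, let $\Box_\Gamma\varphi$ say that
every member of $\Gamma$ forces $\varphi$, let $\Diamond_\Gamma$ be its dual,
and let $\MP_\Gamma$ be the corresponding scheme for sentences. Suppose $\ZFC$
proves that $\Gamma$ contains trivial forcing and is closed under two-step
iteration. Then (A) and (B) hold for $\Box_\Gamma$, as Leibman
\cite[Chapter 1]{L} verifies. The proof of Theorem \ref{light} used nothing
else, so it shows word for word that $\ZFC+\MP_\Gamma$ is consistent if $\ZFC$
is. This recovers the general theorem of Gappo and Lietz, including the
classes that cannot be iterated transfinitely, such as the
$\omega_1$-preserving posets.

In the boldface case one iteration remains, along with its chain condition,
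and I do not know whether these too can be removed.

\begin{question}
Can Lemma \ref{count} be proved, like Theorem \ref{light}, without
constructing any forcing notion?
\end{question}

\begin{thebibliography}{99}
\bibitem{Ap} A. W. Apter, Removing Laver functions from supercompactness
arguments, {\it Math. Logic Quarterly} 51 (2005), 154--156.
\bibitem{As} D. Asper\'o, A maximal bounded forcing axiom,
{\it J. Symbolic Logic} 67 (2002), 130--142.
\bibitem{F} G. Fuchs, Closed maximality principles: implications, separations
and combinations, {\it J. Symbolic Logic} 73 (2008), 276--308.
\bibitem{GL} T. Gappo and A. Lietz, Separating maximality principles,
arXiv:2508.16506.
\bibitem{H} J. D. Hamkins, A simple maximality principle,
{\it J. Symbolic Logic} 68 (2003), 527--550; arXiv:math/0009240.
\bibitem{HA} J. D. Hamkins, The modal logic of arithmetic potentialism and the
universal algorithm, arXiv:1801.04599.
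\bibitem{HW} J. D. Hamkins and W. H. Woodin, The universal finite set,
arXiv:1711.07952.
\bibitem{IT} D. Ikegami and N. Trang, On a class of maximality principles,
{\it Arch. Math. Logic} 57 (2018), 713--725.
\bibitem{K} K. Kunen, {\it Set Theory: An Introduction to Independence
Proofs}, North-Holland, 1980.
\bibitem{L} G. Leibman, {\it Consistency Strengths of Modified Maximality
Principles}, Ph.D. thesis, CUNY, 2004; arXiv:math/0406063.
\bibitem{M} K. Matsumoto, Reduction theorem in Lewis' sentential calculi,
{\it Math. Japonicae} 3 (1955), 133--135.
\bibitem{SV} J. Stavi and J. V\"a\"an\"anen, Reflection principles for the
continuum, in {\it Logic and Algebra}, Contemp. Math. 302, Amer. Math. Soc.,
2002, 59--84.
\end{thebibliography}

\end{document}
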